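# Whitham's Averaging Method for Non-Abelian Symmetry Groups

Claude

*Autonomous unpublished manuscript*

## Introduction

Slow modulations of a family of periodic or quasiperiodic waves are governed by Whitham's equations [1], a quasilinear first-order system for the parameters of the family. If the original system has a local Poisson bracket, one expects these equations to be Hamiltonian as well. Dubrovin and Novikov [2] proposed to construct their bracket by averaging the brackets of conserved densities. The main difficulty in this construction is the Jacobi identity.

Maltsev and Pavlov [3] proved the identity for single-phase waves of Lagrangian systems invariant under an Abelian group. They showed that the averaged conservation laws agree with Whitham's pseudophase method, and that the averaged bracket is the bracket of the averaged Lagrangian. Under regularity and solvability assumptions, Maltsev later treated general local brackets and multiphase waves [4, 5], pseudophases in several space dimensions [6], and reduced sets of integrals [7]; see the survey [8]. In all these results the averaged integrals commute pairwise. The multiphase modulation theory of [9] also uses commuting symmetries.

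Commutativity is a real restriction. If the symmetry group $G$ is non-Abelian, the orientation of a wave is one more slow variable, and the integrals that control it do not commute. This already happens in the example of [3], the multicomponent nonlinear Schrödinger equation. Its group is $U(n)$, but only the diagonal torus is used there.

We remove the commutativity assumption and obtain the following results.

1. For an arbitrary local bracket, we give a necessary and sufficient condition for the Dubrovin–Novikov bracket of noncommuting integrals to satisfy the Jacobi identity (Theorem 4). For reductive groups, the identity holds exactly when it holds for the commuting Cartan integrals. For a certain solvable group it fails, although the Cartan part is Poisson.
2. For Lagrangian systems with any number of phases, we extend the two equivalence theorems of [3] to non-Abelian groups (Theorems 1 and 5). Where the Jacobi identity fails, one explicit term restores it exactly.
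3. For reductive groups, the orientation obeys an $n$-wave system with a Lax pair, whether or not the original equation is integrable (Theorem 2). For compact groups it stays smooth as long as the other parameters stay smooth and regular (Theorem 3).

Several ingredients are known. Lagrangians of the form (7) below were postulated for non-Abelian fluids in [10], and related current-algebra brackets appear in [11]. Sums of an ultralocal bracket and a bracket of hydrodynamic type were introduced in [12]. The treatment of phase shifts as symmetries is due to Hayes [13]. The passage from a matrix conservation law to the $n$-wave system [14] follows Ferapontov's treatment of the matrix Hopf equation [15].

As in [3], there is one space variable and we study the averaged equations themselves. We do not prove that they approximate exact solutions.

## 1. Non-Abelian pseudophases and the averaged Lagrangian

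Let a connected Lie group $G$ with Lie algebra $\mathfrak g$ act on a connected manifold $M$. The generator of $\xi\in\mathfrak g$ at $u\in M$ is written $\xi u$. A dot denotes the adjoint and coadjoint actions, so that $(\xi\cdot p)(\eta)=-p([\xi,\eta])$.

Fix an Abelian subalgebra $\mathfrak a$ containing an element $\eta_0$ such that $\operatorname{ad}_{\eta_0}$ is invertible on $\mathfrak g/\mathfrak a$. Examples are any Cartan subalgebra of a reductive algebra, and the screw motions about an axis in the Euclidean algebra $\mathfrak e(3)$. Put $A=\exp\mathfrak a$ and $\mathfrak m=[\eta_0,\mathfrak g]$. Then
$$
\mathfrak g=\mathfrak a\oplus\mathfrak m,\qquad [\mathfrak a,\mathfrak m]\subset\mathfrak m,\qquad \mathfrak g^*=\mathfrak a^*\oplus\mathfrak m^*,
$$
and $A$ fixes $\mathfrak a^*$ pointwise. Subscripts $\mathfrak a$ and $\mathfrak m$ denote components.

Each $q\in\mathfrak a^*$ defines a skew map $\Omega_q:\mathfrak m\to\mathfrak m^*$ by $\Omega_q\xi=\xi\cdot q$. We call $j\in\mathfrak a^*$ *regular* if $\Omega_j$ is invertible, and we consider only regular $j$. Then $(gA,j)\mapsto U=g\cdot j$ is a local diffeomorphism to $\mathfrak g^*$, and we use $U$ as a local coordinate. Set
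$$
R_q=\Omega_j^{-1}\Omega_q:\mathfrak m\to\mathfrak m .
$$
The following condition will be decisive:
$$
[R_p,R_q]=0\quad\text{for all }p,q\in\mathfrak a^*. \tag{C}
$$

**Lemma 1.** *(a) The quadratic form $\nu\mapsto p([\nu,R_q\nu])$ on $\mathfrak m$ vanishes if and only if $[R_p,R_q]=0$.*

*(b) Condition (C) does not depend on $j$. It holds if $\mathfrak g$ has a nondegenerate invariant symmetric form, in particular if $\mathfrak g$ is reductive.*

*(c) Condition (C) fails for an eight-dimensional solvable Lie algebra.*

**Proof.** (a) The form equals $(\Omega_p\Omega_j^{-1}\Omega_q\nu)(\nu)$. Since the three factors are skew, the symmetric part of their product is $\frac12\Omega_j[R_p,R_q]$.

(b) If $j'$ is also regular, then $\Omega_{j'}^{-1}\Omega_q=R_{j'}^{-1}R_q$, which proves the first claim. An invariant form identifies $\mathfrak a^*$ with $\mathfrak a$ and $\Omega_q$ with $-\operatorname{ad}_q$, and these operators commute.

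(c) Let $\mathfrak g=\mathbb Re\oplus\mathbb C^2\oplus\mathbb R^3$, with $\mathbb R^3$ central and
$$
[e,v]=iv,\qquad [v,v']=\big(\operatorname{Im}v^\dagger v',\ \operatorname{Im}v^\dagger\sigma_1v',\ \operatorname{Im}v^\dagger\sigma_3v'\big)\in\mathbb R^3,
$$
where $\sigma_1,\sigma_3$ are Pauli matrices. Take $\mathfrak a=\mathbb Re\oplus\mathbb R^3$ and $\mathfrak m=\mathbb C^2$. Let $j,p,q$ be the three coordinate functions on $\mathbb R^3$. Then $R_p=\sigma_1$ and $R_q=\sigma_3$. ∎

Consider the Lagrangian
$$
\mathcal L=\vartheta(u_t)-h(u,u_x,u_{xx},\dots), \tag{1}
$$
where the one-form $\vartheta$ and the density $h$ are $G$-invariant and $d\vartheta$ is nondegenerate. The Ostrogradskii variables used in [3] bring the Lagrangians considered there to this form.

For any density $F$ write
$$
\delta F=E_F\,\delta u+D_x\Theta_F(\delta u).
$$
Here $E_F$ is the variational derivative and $\Theta_F$ is a linear differential operator. In one space dimension $\Theta_F$ is unique, so it is invariant when $F$ is. The Hamiltonian field $K_F$ is defined by $d\vartheta(\delta u,K_F)=E_F\,\delta u$, and the equation of motion is $u_t=K_h$.

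The Noether density $P_\xi=\vartheta(\xi u)$ satisfies $K_{P_\xi}=\xi u$. For invariant $F$, its derivative along $K_F$ is
$$
-d\vartheta(\xi u,K_F)=-E_F\,\xi u=D_xQ^F(\xi),\qquad Q^F(\xi)=\Theta_F(\xi u). \tag{2}
$$
Both $P$ and $Q^F$ are equivariant $\mathfrak g^*$-valued densities.

We consider $m$-phase waves with pseudophases,
$$
u=g\exp(\beta x+\gamma t)\,\Phi(\theta+kx+\omega t),\qquad g\in G,\quad\beta,\gamma\in\mathfrak a,\quad\Phi:\mathbb T^m\to M,\quad m\ge0 .
$$
It is convenient to let all fields depend on $\theta\in\mathbb T^m$, to average all densities over $\theta$, and to adjoin the shifts of $\theta$ to $G$ and to $A$. The identities above remain valid, and $\mathfrak m$ and $R_q$ do not change. Now $k$ and $\omega$ are components of $\beta$ and $\gamma$, and the waves are
$$
u=g\exp(\beta x+\gamma t)\,\Phi. \tag{3}
$$

On such a wave an invariant density $F$ has a constant value $\bar F=\langle F\rangle$. For an equivariant $\mathfrak g^*$-valued density we define
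$$
\langle F\rangle=g\cdot\big(F|_{g=1,\;x=t=0}\big)_{\mathfrak a}.
$$
When $\operatorname{Ad}A$ has compact closure, this is the mean over all phases and pseudophases. Total derivatives of equivariant densities have zero average, because $\beta\cdot\mathfrak g^*\subset\mathfrak m^*$.

Write $\langle P\rangle=U=g\cdot j$. The components of $j$ along $\mathbb T^m$ are the wave actions. We assume that $j$ is regular and that $(j,\beta)$ are coordinates on the family of profiles $\Phi$, taken modulo $A$. These are the canonical coordinates of [3].

An invariant density $F$ is called *admissible* if its flow shifts the phases, that is, $K_F=\gamma_Fu$ on the waves with $g=1$, for some $\gamma_F(j,\beta)\in\mathfrak a$. The energy $h$ and the momentum $\vartheta(u_x)$ are admissible. Below, $\bar F_j\in\mathfrak a$ and $\bar F_\beta\in\mathfrak a^*$ are partial derivatives, and their products denote the natural pairing.

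**Lemma 2.** *If $F$ is admissible, then $\gamma_F=\bar F_j$ and $\langle Q^F\rangle=g\cdot\bar F_\beta$.*

**Proof.** Evaluate $F$ on $u=\exp(\beta x)\Phi$, and first vary $\Phi$ with $\beta$ fixed. By invariance $\Theta_F(\delta u)$ does not depend on $x$. Hence
$$
\delta\bar F=d\vartheta(\delta u,\gamma_Fu)=\delta j(\gamma_F).
$$

Next vary $\beta$ in a direction $\eta\in\mathfrak a$ with $\Phi$ fixed, so that $\delta u=x\,\eta u$. We have $\Theta_F(x\,\eta u)=x\,\Theta_F(\eta u)+\Theta'$. Both $\Theta_F(\eta u)$ and $\Theta'$ are $A$-invariant densities, and so are independent of $x$. At $x=0$ this gives $\delta\bar F=Q^F(\eta)$. Adding the two variations proves the lemma. ∎

Let $X=\varepsilon x$ and $T=\varepsilon t$. By Lemma 2, the averaged Noether laws and the conservation of waves form the system
$$
U_T=(g\cdot q)_X,\qquad \beta_T=\gamma_X,\qquad\text{where } q=\bar h_\beta,\quad\gamma=\bar h_j. \tag{4}
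$$
Put $\nu=(g^{-1}g_X)_{\mathfrak m}$ and $\mu=(g^{-1}g_T)_{\mathfrak m}$. The first equation in (4) reads $j_T+\Omega_j\mu=q_X+\Omega_q\nu$. Therefore (4) splits into the usual Whitham system
$$
j_T=q_X,\qquad\beta_T=\gamma_X \tag{5}
$$
and an equation for the orientation $gA\in G/A$:
$$
\mu=R_q\nu. \tag{6}
$$

We now turn to the Lagrangian method. On a wave, $\langle\mathcal L\rangle=j(\gamma)-\bar h$. We combine the orientation and the fast phases into one $G$-valued field $g(X,T)$, and replace the phase gradients by covariant ones:
$$
S[g,j]=\iint\big(j(\gamma)-\bar h(j,\beta)\big)\,dX\,dT,\qquad
\beta=\varepsilon(g^{-1}g_X)_{\mathfrak a},\quad\gamma=\varepsilon(g^{-1}g_T)_{\mathfrak a}. \tag{7}
$$
For Abelian $G$ and $g=\exp(\sigma/\varepsilon)$ this is Whitham's action. Multiplying $g$ on the right by an $A$-valued function does not change $U$, $g\cdot q$ or $[\nu,R_q\nu]_{\mathfrak a}$.

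**Theorem 1.** *In the variables $U,\beta$, the Euler–Lagrange equations of (7) are*
$$
U_T=(g\cdot\bar h_\beta)_X,\qquad \beta_T=(\bar h_j)_X+\varepsilon[\nu,R_{\bar h_\beta}\nu]_{\mathfrak a}. \tag{8}
$$
*They reduce to (4) at $\varepsilon=0$. Under condition (C) they coincide with (4) for every $\varepsilon$.*

**Proof.** Variation of $j$ gives $\gamma=\bar h_j$. For $\delta g=\xi g$ we have $\delta(g^{-1}dg)=g^{-1}\cdot d\xi$, so
$$
\delta S=\varepsilon\iint\big((g\cdot j)(\xi_T)-(g\cdot\bar h_\beta)(\xi_X)\big)\,dX\,dT .
$$
This gives the first equation in (8), and hence (6). The $\mathfrak a$-component of the identity
$$
(g^{-1}g_X)_T-(g^{-1}g_T)_X=[g^{-1}g_X,g^{-1}g_T] \tag{9}
$$
is $\beta_T-\gamma_X=\varepsilon[\nu,\mu]_{\mathfrak a}$. This gives the second equation.

Conversely, take a solution of (8) and any local lift $g$ of the orientation. The form $\varepsilon^{-1}(\beta\,dX+\bar h_j\,dT)-(g^{-1}dg)_{\mathfrak a}$ is closed, so locally it equals $d\sigma$. Then $(g\exp\sigma,j)$ is an extremal. The last assertion follows from Lemma 1(a). ∎

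## 2. Further conservation laws and the orientation equation

We say that admissible densities $F,H$ *commute* if the derivative of $F$ along $K_H$ equals $D_xQ^{FH}$ for an invariant density $Q^{FH}$.

**Lemma 3.** *If $F$ and $H$ commute, then*
$$
d\langle Q^{FH}\rangle=\bar F_\beta\,d\bar H_j+\bar F_j\,d\bar H_\beta. \tag{10}
$$

**Proof.** Write $Q^{FH}=\Theta_F(K_H)+C$. Then $C$ is invariant, and $D_xC=d\vartheta(K_H,K_F)$ for all fields. By Lemma 2, $\langle\Theta_F(K_H)\rangle=\bar F_\beta\bar H_j$.

Substitute the field $u=\exp(\sigma(X)/\varepsilon)\,\Phi(j(X),\beta(X))$, where $\sigma_X=\beta$ and the functions $j(X),\beta(X)$ are arbitrary. On this field, every $A$-invariant density $f$ satisfies $D_xf=\varepsilon\langle f\rangle_X+O(\varepsilon^2)$. Also $K_F-\gamma_Fu$ and $K_H-\gamma_Hu$ are $O(\varepsilon)$. Hence
$$
d\vartheta(K_H,K_F)=d\vartheta(\gamma_Hu,K_F)-d\vartheta(\gamma_Fu,K_H)-d\vartheta(\gamma_Hu,\gamma_Fu)+O(\varepsilon^2).
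$$
The third term is, up to sign, $P_{[\gamma_H,\gamma_F]}=0$. To the first two terms apply (2), with $\xi$ frozen at the values $\gamma_H(X)$ and $\gamma_F(X)$. By Lemma 2, the terms of order $\varepsilon$ give
$$
\langle C\rangle_X=-\bar H_j(\bar F_\beta)_X+\bar F_j(\bar H_\beta)_X .
$$
Adding $(\bar F_\beta\bar H_j)_X$ gives (10). ∎

**Corollary 1.** *If $F$ is admissible and commutes with $h$, then (4) implies $\bar F_T=\langle Q^{Fh}\rangle_X$.*

This follows from (5) and (10). In particular, the averaged energy and momentum are conserved.

The orientation equation has conservation laws of another kind. Suppose that $\mathfrak g$ has a nondegenerate invariant symmetric form $(\ ,\ )$, and use it to identify $\mathfrak g^*$ with $\mathfrak g$.

**Theorem 2.** *Let $j,q$ be $\mathfrak a$-valued functions with $j$ regular and $j_T=q_X$. Put $U=g\cdot j$ and $V=g\cdot q$.*

*(a) Equation (6) is the compatibility condition of $\psi_X=\lambda U\psi$, $\psi_T=\lambda V\psi$.*

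*(b) Locally, the solutions of (6) are given by $g^{-1}dg=[c,j]\,dX+[c,q]\,dT$, where $c(X,T)\in\mathfrak m$ solves the $n$-wave system*
$$
[c_T,j]-[c_X,q]=\big[[c,j],[c,q]\big]. \tag{11}
$$

*(c) For every constant $\eta\in\mathfrak a$,*
$$
(R_\eta\nu,\nu)_T=(R_\eta\nu,R_q\nu)_X. \tag{12}
$$

**Proof.** (a) The compatibility condition is $\lambda(U_T-V_X)+\lambda^2[U,V]=0$, and $[U,V]=g\cdot[j,q]=0$.

(b) Define $c$ by $\nu=[c,j]$. Then $R_\eta\nu=[c,\eta]$, and (6) says that $\mu=[c,q]$. By Lemma 1, $[\nu,\mu]_{\mathfrak a}=0$. So the form $(g^{-1}dg)_{\mathfrak a}$ is closed, and a change of lift removes it. Equation (9) becomes
$$
\nu_T-(R_q\nu)_X=[\nu,R_q\nu], \tag{13}
$$
which is (11). Conversely, (11) says that the form $[c,j]\,dX+[c,q]\,dT$ is flat, so it determines $g$.

(c) Let $D_1,D_2,D_3$ be the maps $c\mapsto[c,\eta]$, $[c,j]$, $[c,q]$. They are commuting skew derivations. Using $j_T=q_X$ and (11), we find
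$$
(D_1c,D_2c)_T-(D_1c,D_3c)_X=2\,\tau(D_1c,D_2c,D_3c),
$$
where $\tau(a,b,e)=(a,[b,e])$ is the invariant alternating three-form. Invariance under $D_1$ gives
$$
\tau(D_1c,D_2c,D_3c)=\tau(c,D_3D_1c,D_2c)-\tau(c,D_1D_2c,D_3c).
$$
Sum this identity over cyclic permutations of $1,2,3$. The three left-hand sides are equal and the right-hand sides cancel. Hence $\tau(D_1c,D_2c,D_3c)=0$. ∎

Suppose that $\mathfrak a$ is two-dimensional modulo the center of $\mathfrak g$, and that $j,q$ are independent modulo the center. Then the components of $\int j\,dX+q\,dT$ can serve as independent variables, and in them (11) has constant coefficients.

**Theorem 3.** *Let $G$ be compact. Let $j,q$ be smooth and bounded, with bounded derivatives, on the strip $\mathbb R\times[0,T_*]$. Suppose that $j_T=q_X$ and that $j$ stays in a compact set of regular elements. Then, for any smooth initial orientation, (6) has a unique smooth solution on the whole strip.*

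No smallness is assumed, and the characteristic velocities may cross.

**Proof.** Take the invariant form positive definite. Decompose $\nu=\sum_\rho\nu_\rho$ over the root spaces, on which $\operatorname{ad}_\eta$ acts as $i\rho(\eta)$. Put $v_\rho=\rho(q)/\rho(j)$. By Theorem 2(b) it suffices to solve (13), which reads
$$
\partial_T\nu_\rho-\partial_X(v_\rho\nu_\rho)=\tfrac12\sum_{\sigma+\tau=\rho}(v_\tau-v_\sigma)[\nu_\sigma,\nu_\tau]. \tag{14}
$$
This is a diagonal semilinear hyperbolic system with bounded velocities. Its smooth solution is unique and continues as long as $L(T)=\sup_X|\nu|$ is bounded. By finite propagation speed we may assume that $\nu$ has compact support in $X$. Below, $C$ denotes constants that depend only on $\mathfrak g$, $j$, $q$, $T_*$ and the initial data.

The density in (12) is
$$
e_\eta=\sum_\sigma\frac{\sigma(\eta)}{\sigma(j)}|\nu_\sigma|^2 .
$$
If $\eta$ lies in the Weyl chamber of $j$, then $e_\eta$ is comparable with $|\nu|^2$. Hence $\int|\nu|^2dX\le C$.

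Fix a root $\rho$ and a characteristic $X(T)$, so that $\dot X=-v_\rho$. Define
$$
I(\eta,T)=\int_{-\infty}^{X(T)}e_\eta\,dX .
$$
This function is linear in $\eta$, and $|I(\eta,T)|\le C|\eta|$. By (12),
$$
\partial_TI(\eta,T)=\sum_\sigma\frac{\sigma(\eta)}{\sigma(j)}(v_\sigma-v_\rho)|\nu_\sigma|^2\Big|_{X=X(T)} .
$$
Now choose $\eta=z(T)$, the value of $q-v_\rho j$ on the characteristic. Then $\sigma(z)/\sigma(j)=v_\sigma-v_\rho$, and both $z$ and $\dot z$ are bounded. Therefore, along the characteristic,
$$
\int_0^T\sum_\sigma(v_\sigma-v_\rho)^2|\nu_\sigma|^2\,dT'
=I(z(T),T)-I(z(0),0)-\int_0^TI(\dot z,T')\,dT'\le C. \tag{15}
$$

Since $|v_\tau-v_\sigma|\le|v_\tau-v_\rho|+|v_\sigma-v_\rho|$, equation (14) gives, on the same characteristic,
$$
\Big|\frac{d\nu_\rho}{dT}\Big|\le CL\Big(1+\sum_\sigma|v_\sigma-v_\rho|\,|\nu_\sigma|\Big).
$$
Integrate, apply the Cauchy–Schwarz inequality and (15), and take the supremum over all roots and characteristics. We obtain
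$$
L(T)^2\le C+C\int_0^TL^2\,dT' .
$$
Gronwall's inequality now bounds $L$ on $[0,T_*]$. ∎

## 3. The averaged Poisson bracket

We first consider an arbitrary local Poisson bracket on $M$-valued fields, with no Lagrangian assumed. Up to Theorem 5, $G$ denotes the original group, without the factor $\mathbb T^m$. Suppose that we are given the following data.

* An equivariant $\mathfrak g^*$-valued density $P$ such that $\int P_\xi\,dx$ generates the action of $\xi$.
* Invariant densities $W^1,\dots,W^s$ with
$$
\{P(x),\textstyle\int W^i\}=D_xQ^i,\qquad\{W^i(x),\textstyle\int W^k\}=D_xQ^{ik},
$$
where the $Q^i$ are equivariant and the $Q^{ik}$ are invariant. For compact $G$, these properties of the fluxes can always be arranged by averaging over $G$.
* A family of waves $g\exp(\beta x)\Phi(\theta+kx)$ with $\langle P\rangle=U=g\cdot j$ and $j$ regular. We assume that $j$ and $w^i=\langle W^i\rangle$ are coordinates on the subfamily $g=1$, modulo the phases.

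For two of these densities write
$$
\{F(x),H(y)\}=\sum_lA_l^{FH}(x)\,\delta^{(l)}(x-y).
$$
By equivariance, $A_0^{P_\xi P_\eta}=P_{[\xi,\eta]}$ and $A_0^{W^iP_\eta}=0$ exactly. Thus $A_0^{FH}=c^{FH}+D_xQ^{FH}$. Here $c^{FH}$ is $P_{[\xi,\eta]}$ for the pair $P_\xi,P_\eta$ and is zero otherwise, and $Q^{FH}=0$ whenever $H=P_\eta$. Passing to the slow variable and dividing by $\varepsilon^2$, the Dubrovin–Novikov rule gives
$$
\{\bar F(X),\bar H(Y)\}=\varepsilon^{-1}\langle c^{FH}\rangle\,\delta(X-Y)+\langle A_1^{FH}\rangle\,\delta'(X-Y)+\langle Q^{FH}\rangle_X\,\delta(X-Y). \tag{16}
$$
The same rule can be applied to the commuting densities $P_\eta$ ($\eta\in\mathfrak a$) and $W^i$ on the subfamily $g=1$. This gives the classical averaged bracket on the fields $(j,w)$, which we call the *Cartan part* of (16).

Skew-symmetry of the original bracket gives
$$
A_0^{FH}+A_0^{HF}=D_x(A_1^{HF}-D_xA_2^{HF}+\cdots),\qquad A_1^{FH}\equiv A_1^{HF},
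$$
where $\equiv$ means equality modulo total derivatives. Hence $A_1^{FH}\equiv Q^{FH}+Q^{HF}+\text{const}$, and the constants form a symmetric invariant tensor. For the pairs $P_\xi,P_\eta$, the average of $A_1$ is thus a constant invariant symmetric form $\kappa(\xi,\eta)$, which we also regard as a map $\mathfrak g\to\mathfrak g^*$. We absorb the other constants into $Q^i$ and $Q^{ik}$.

Write $\langle Q^i\rangle=g\cdot q^i(j,w)$ with $q^i\in\mathfrak a^*$, and put $y=(U,w)$. Then (16) has the form $\varepsilon^{-1}\pi_0+\pi_1$. Here $\pi_0$ is the Lie–Poisson bracket in $U$, and
$$
\{y^a(X),y^b(Y)\}_1=(\Lambda^{ab}+\Lambda^{ba})\,\delta'(X-Y)+(\Lambda^{ab})_X\,\delta(X-Y), \tag{17}
$$
$$
\Lambda^{\xi\eta}=\tfrac12\kappa(\xi,\eta),\qquad\Lambda^{\xi i}=(g\cdot q^i)(\xi),\qquad\Lambda^{i\xi}=0,\qquad\Lambda^{ik}=\langle Q^{ik}\rangle(j,w). \tag{18}
$$
The Hamiltonian $\int w^i\,dX$ generates the averaged conservation laws of the flow of $\int W^i\,dx$.

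The following criterion for brackets of the form (17) is standard. We include a proof because the matrix $N=\Lambda+\Lambda^{\mathsf T}$ may be degenerate here.

**Lemma 4.** *Let $(J^b)^a_c=\partial\Lambda^{ab}/\partial y^c$. The bracket (17) satisfies the Jacobi identity if and only if all the matrices $J^bN$ are symmetric and $[J^b,J^c]=0$ for all $b,c$.*

**Proof.** It suffices to test linear functionals $y[\varphi]=\int\varphi_a(X)y^a\,dX$. We have
$$
\{y[\varphi],y[\psi]\}_1=\int\Lambda^{ab}(\psi_a'\varphi_b-\varphi_a'\psi_b)\,dX,
$$
and $y[\chi]$ generates the flow $y_T=N\chi'+\chi_cJ^cy_X$. The Jacobi sum is therefore
$$
\sum_{\rm cyc}\int\Big(\varphi_b\psi_a'\chi_c'\big((J^bN)^{ac}-(J^bN)^{ca}\big)-\varphi_a'\psi_b\chi_c\big([J^b,J^c]y_X\big)^a\Big)dX .
$$
This proves sufficiency.

For necessity, let $\varphi$ be constant on the supports of $\psi$ and $\chi$, and take the variational derivative in $\chi$. The coefficient of $\psi''$ gives the symmetry of $J^bN$. The coefficient of $\psi\,y_{XX}$ gives $[J^b,J^c]=0$. ∎

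**Theorem 4.** *The averaged bracket (16) satisfies the Jacobi identity if and only if both of the following conditions hold:*

*(i) its Cartan part satisfies the Jacobi identity;*

*(ii) at each point $(j,w)$, the operators $R_p$ commute for all $p$ in the span of $q^1,\dots,q^s$ and $\kappa(\mathfrak a)$.*

**Proof.** We first show that the Jacobi sum of $\varepsilon^{-1}\pi_0+\pi_1$ equals that of $\pi_1$. Since $\pi_0$ is Poisson, only the mixed terms must be checked. Put
$$
U[\xi]=\int U(\xi(X))\,dX,\qquad w[f]=\int f_iw^i\,dX,\qquad \mathcal Q=f_i\,g\cdot q^i .
$$
The functionals $w[f]$ annihilate $\pi_0$, and the $\pi_0$-flow of $U[\xi]$ is the pointwise coadjoint action. There are four types of triples.

* For $(w,w,w)$, every mixed term is zero.
* For $(w,w,U)$, the only possible term is $\{\{w[f],w[\tilde f]\}_1,U[\xi]\}_0$. It vanishes because $\Lambda^{ik}$ is invariant.
* For $(U,U,U)$, invariance of $\kappa$ turns the sum into $\int\kappa([\xi,\eta],\zeta)_X\,dX=0$.
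* For $(w[f],U[\xi],U[\eta])$, we use $\{w[f],U[\xi]\}_1=\int\mathcal Q(\xi_X)\,dX$. The sum is
$$
\int\mathcal Q\big([\xi_X,\eta]+[\xi,\eta_X]-[\xi,\eta]_X\big)\,dX=0 .
$$

It remains to apply Lemma 4 to (18). By equivariance we may work at a point $U=j$. The tangent space there is $(\mathfrak a^*\oplus\mathbb R^s)\oplus\mathfrak m^*$, and the second summand is tangent to the coadjoint orbit.

We have $J^\xi=0$. The matrix $J^i$ is the differential of the map $(g\cdot j,w)\mapsto(g\cdot q^i,\Lambda^{ki})$. It sends $\xi\cdot j$ to $\xi\cdot q^i$. Moreover, $\kappa(\mathfrak a,\mathfrak m)=0$ by invariance, and $q^i$ vanishes on $\mathfrak m$. Consequently
$$
J^i=J_0^i\oplus\Omega_{q^i}\Omega_j^{-1},\qquad N=N_0\oplus\kappa|_{\mathfrak m},
$$
where $J_0^i$ and $N_0$ are the corresponding matrices of the Cartan part.

By Lemma 4, the conditions on the first block are equivalent to (i). Put $Z=\Omega_j^{-1}\kappa|_{\mathfrak m}$. The conditions on the second block are
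$$
[R_{q^i},R_{q^k}]=0,\qquad[R_{q^i},Z]=0 .
$$
For $\eta\in\mathfrak a$, invariance of $\kappa$ gives $R_{\kappa\eta}=-Z\operatorname{ad}_\eta$. The operators $\operatorname{ad}_\eta$ commute with each other, with $Z$ and with every $R_q$, and $\operatorname{ad}_{\eta_0}$ is invertible on $\mathfrak m$. Hence the $R_{\kappa\eta}$ always commute with each other, and they all commute with $R_{q^i}$ exactly when $Z$ does. This is (ii). ∎

**Corollary 2.** *(a) Under condition (C), in particular for every reductive group, the bracket (16) is Poisson if and only if its Cartan part is.*

*(b) For every pair $(\mathfrak g,\mathfrak a)$ violating (C), there are data as above for which the Cartan part is Poisson and (16) is not.*

Part (a) carries any justification of the commuting procedure over to the noncommuting one.

**Proof.** Part (a) is immediate. For (b), let $M=G\times\mathfrak g^*$ with points $(b,p)$ and form $\vartheta=p(b^{-1}db)$. Let $G$ act on $b$ from the left, so that $P=b\cdot p$. Choose a basis $e^i$ of $\mathfrak a^*$, and put $W^i=e^i(b^{-1}b_x)$.

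These densities depend only on $b$, so they Poisson commute. The flow of $\int f\,W^i\,dx$ is $b_t=0$, $P_t=(f\,b\cdot e^i)_x$. The fields $b=g\exp(\beta x)$, $p=j$ are stationary for every $\int W^i\,dx$, and their averages $U=g\cdot j$ and $w=\beta$ are coordinates.

Here $\kappa=0$, $\Lambda^{ik}=0$ and $q^i=e^i$. The Cartan part has constant coefficients, so it is Poisson. Condition (ii) is exactly (C). ∎

Now return to the Lagrangian (1), with $\mathbb T^m$ again adjoined to $G$. The action (7) determines a Poisson bracket on the fields $(g,j)$. Indeed, the form $d\big(j(g^{-1}dg)\big)$ on $G\times\mathfrak a^*$ pairs $\mathfrak a$ with $\mathfrak a^*$ and equals $\Omega_j$ on $\mathfrak m$, so it is symplectic for regular $j$. This is the symplectic cross-section of $T^*G$ [16].

**Theorem 5.** *(a) The bracket of the averaged Lagrangian induces a Poisson bracket on the fields $(U,\beta)$. A functional with variational derivatives $\xi\in\mathfrak g$ in $U$ and $p\in\mathfrak a^*$ in $\beta$ generates the flow*
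$$
U_T=\varepsilon^{-1}\xi\cdot U+(g\cdot p)_X,\qquad
\beta_T=(g^{-1}\cdot\xi_X)_{\mathfrak a}+\varepsilon[\nu,R_p\nu]_{\mathfrak a}. \tag{19}
$$
*The Hamiltonian $\int\bar h\,dX$ generates (8).*

*(b) Write this bracket as $\varepsilon^{-1}\pi_0+\pi_1+\varepsilon\pi_2$. On the averages of the Noether densities and of any set of commuting admissible densities, $\varepsilon^{-1}\pi_0+\pi_1$ coincides with the Dubrovin–Novikov bracket (16).*

*(c) The following are equivalent: $\varepsilon^{-1}\pi_0+\pi_1$ is Poisson; $\pi_2=0$; condition (C) holds.*

**Proof.** (a) The flow of a functional $\mathcal H$ is given by the extremals of
$$
\int\Big(\int\varepsilon\,j(g^{-1}g_T)\,dX-\mathcal H\Big)dT .
$$
For $\mathcal H=U[\xi]$, the integrand is $U(\varepsilon g_Tg^{-1}-\xi)$. The flow is therefore $g_T=\varepsilon^{-1}\xi g$, $j_T=0$, which gives the terms of (19) containing $\xi$. For $\mathcal H=\int p(\beta)\,dX$ with a given function $p(X)$, the computation in Theorem 1 gives the terms containing $p$. The general case follows by linearity in the variational derivatives.

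The right-hand sides of (19) depend only on $U$ and $\beta$, so the functionals of these fields are closed under the bracket. Every pair $U(X),\beta(X)$ arises locally from some $(g,j)$. Hence the induced bracket satisfies the Jacobi identity.

For $\mathcal H=\int f\bar H\,dX$ we have $\xi=f\,g\cdot\bar H_j$ and $p=f\bar H_\beta$. Since $\bar H_j\cdot j=0$ and $[\mathfrak g,\mathfrak a]\subset\mathfrak m$, the flow (19) becomes
$$
U_T=(f\,g\cdot\bar H_\beta)_X,\qquad\beta_T=(f\bar H_j)_X+\varepsilon f\,[\nu,R_{\bar H_\beta}\nu]_{\mathfrak a}. \tag{20}
$$
For $f=1$ and $H=h$ this is (8).

(b) We first compute $A_1^{FH}$ for the original bracket. Write $\Theta_H(\delta u)\equiv\Theta_H^0\,\delta u$, where $\Theta_H^0$ is a covector. Integration by parts gives
$$
K_{fH}=fK_H+f'Y_H+\cdots,\qquad d\vartheta(\delta u,Y_H)=-\Theta_H^0\,\delta u,
$$
where the omitted terms contain higher derivatives of $f$. The coefficient of $f'$ in $E_FK_{fH}+D_x\Theta_F(K_{fH})$ is
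$$
A_1^{FH}\equiv E_FY_H+\Theta_F(K_H).
$$
Since $E_FY_H=d\vartheta(Y_H,K_F)=\Theta_H^0K_F$, we obtain
$$
A_1^{FH}\equiv\Theta_H(K_F)+\Theta_F(K_H). \tag{21}
$$
There are three kinds of pairs.

For two Noether densities, the original bracket is $P_{[\xi,\eta]}\,\delta(x-y)$. Its average agrees with (19).

For $P_\xi$ and an admissible $H$, formulas (2), (21) and Lemma 2 give $\langle A_1\rangle=\langle Q\rangle=(g\cdot\bar H_\beta)(\xi)$. This agrees with the first equation in (20). The opposite order follows by skew-symmetry.

For commuting admissible $F,H$, formula (21) and Lemma 2 give $\langle A_1^{FH}\rangle=\bar F_\beta\bar H_j+\bar F_j\bar H_\beta$. On the other hand, (20) without the $\pi_2$ term gives $j_T=(f\bar H_\beta)_X$ and $\beta_T=(f\bar H_j)_X$. Hence
$$
\bar F_T=(\bar F_\beta\bar H_j+\bar F_j\bar H_\beta)f_X+\big(\bar F_\beta(\bar H_j)_X+\bar F_j(\bar H_\beta)_X\big)f .
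$$
By Lemma 3, this equals $\langle A_1^{FH}\rangle f_X+\langle Q^{FH}\rangle_Xf$, as (16) requires.

(c) By Lemma 1(a), $\pi_2=0$ is equivalent to (C). The bracket $\pi_1$ has the form (17), (18), with $w=\beta$, $\kappa=0$, $\Lambda^{ik}=0$ and the $q^i$ a basis of $\mathfrak a^*$. The proof of Theorem 4 uses only this form, and here it gives the criterion (C). ∎

Suppose that $G$ is Abelian and $m=1$. Then $\mathfrak m=0$, and the derivatives $\varphi^\alpha_x$ of the pseudophase fields are admissible densities with averages $\beta^\alpha$. In this case Theorem 5 reduces to Theorem 4 of [3].

**Example.** The equation
$$
iu_t+u_{xx}+\mathcal V'(|u|^2)\,u=0,\qquad u\in\mathbb C^n,
$$
has a Lagrangian (1) with $\vartheta=\operatorname{Re}(iu^\dagger du)$, $h=|u_x|^2-\mathcal V(|u|^2)$ and $G=U(n)$. Its Noether law is
$$
(uu^\dagger)_t=i\,(u_xu^\dagger-uu_x^\dagger)_x .
$$
Let $A$ be the diagonal torus. On the waves with $g=1$, put
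$$
\varrho_l=\langle|u^l|^2\rangle,\qquad f_l=2\langle\operatorname{Im}\bar u^lu^l_x\rangle .
$$
Regularity means that the $\varrho_l$ are pairwise distinct. The averaged Noether law is
$$
\big(g\operatorname{diag}(\varrho_l)\,g^\dagger\big)_T+\big(g\operatorname{diag}(f_l)\,g^\dagger\big)_X=0 .
$$

For single-phase waves, the system (5) consists of the $2n+2$ equations studied in [3]. Equation (6) adds $n(n-1)$ equations for the polarization, with the double characteristic velocities
$$
\frac{dX}{dT}=\frac{f_l-f_k}{\varrho_l-\varrho_k},\qquad l<k .
$$
For plane waves ($m=0$) all the data are explicit:
$$
j=-(\varrho_l),\qquad\bar h=\sum_l\varrho_l\beta_l^2-\mathcal V\Big(\sum_l\varrho_l\Big),\qquad f_l=2\varrho_l\beta_l .
$$

For every nonlinearity $\mathcal V$, the full system is Hamiltonian with respect to (19) with $\pi_2=0$. For $n=3$ the polarization obeys the three-wave system (11). By Theorem 3, it cannot develop a singularity while the solution of (5) stays smooth and the $\varrho_l$ stay separated.
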